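\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hmarginratio=1:1,hscale=0.75,vscale=0.75]{geometry}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{problem}[thm]{Problem}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathcal{H}^1}
\newcommand{\A}{\mathcal{A}}
\newcommand{\gm}{\gamma}
\newcommand{\sm}{\Sigma}
\newcommand{\la}{\lambda}
\newcommand{\vep}{\varepsilon}
\newcommand{\vph}{\varphi}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\diam}{\operatorname{diam}}

\title{Structure of minimizers of the Wasserstein-$\mathcal H^1$ problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the approximation of a measure by the uniform distribution on a connected
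one-dimensional set. Given a compactly supported probability measure $\mu$ on $\R^d$,
$p\geq1$ and $\la>0$, the functional to be minimized is
\[ E(\sm)=W_p^p\Big(\mu,\frac{\HH|_\sm}{\HH(\sm)}\Big)+\la\,\HH(\sm), \]
where $\sm$ is compact and connected and $W_p$ is the Wasserstein distance.

This relative of the average-distance problem was introduced by Chambolle, Duval and Machado,
who asked about the topology and the regularity of its minimizers. We answer both questions,
for all $d\geq2$ and $p\geq1$, when $\mu$ has bounded density, and more generally when
$\mu(B(x,r))\leq Kr^2$. Every minimizer is then a finite tree whose edges meet in threes at
angles $2\pi/3$ and are $C^{1,1}$ away from the endpoints of the tree. We also exclude loops
for every $\mu$ which vanishes on sets of finite length.
\end{abstract}

\maketitle

\textbf{Classification.} 49Q20, 49Q22, 49Q10, 49N60

\section{Introduction}

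One-dimensional sets are used to represent measures both in network design and in data
analysis. The best understood model is the \emph{average-distance problem} of Buttazzo, Oudet
and Stepanov \cite{BOS}. Let $d\geq2$, let $\mathcal M$ be the set of compactly supported
probability measures on $\R^d$, and let
\[ \A:=\{\sm\subset\R^d:\ \sm\text{ is compact and connected, } 0<\HH(\sm)<\infty\}. \]

\begin{problem}\label{adp}
For $\mu\in\mathcal M$, $p\geq1$ and $\la>0$, minimize over $\sm\in\A$
\[ \int_{\R^d}d(x,\sm)^p\,d\mu(x)+\la\HH(\sm). \]
\end{problem}

Under various hypotheses the minimizers of this problem, or of its length-constrained version,
are finite trees with only triple junctions. See Buttazzo and Stepanov \cite{BS} for the plane,
and Lu and Slep\v{c}ev \cite{LS13}, O'Brien, Kobayashi and Kim \cite{OKK} and O'Brien \cite{OB}
for higher dimensions.

In Problem \ref{adp} the mass may arrive on $\sm$ with any distribution. Chambolle, Duval and
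Machado \cite{CDM} proposed a model in which it has to arrive uniformly, so that $\sm$ reflects
the density of $\mu$ as well as its support. It is known as the
\emph{Wasserstein-$\HH$ problem}.

\begin{problem}\label{wh}
For $\mu\in\mathcal M$, $p\geq1$ and $\la>0$, minimize over $\sm\in\A$
\[ E(\sm):=W_p^p(\mu,\nu_\sm)+\la\HH(\sm),\qquad\text{where }\nu_\sm:=\frac{\HH|_\sm}{\HH(\sm)}. \]
\end{problem}

It is proved in \cite{CDM} that minimizers exist if $\mu$ does not charge $1$-rectifiable sets
and $\la$ is below a threshold (above which a single point is preferable), and that they are
Ahlfors regular if $\mu\in L^{d/(d-1)}$. The paper ends by asking whether minimizers are trees,
how regular they are, and what their blow-ups look like. Machado \cite{Mac} excluded loops for
bounded densities, except in the case $d=2$, $p=1$. He also treated a relaxed problem in which
$\mu$ may have finitely many atoms. To our knowledge there is no earlier result on the number
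of endpoints, on the order of the junctions, or on the smoothness of the branches. The
topological description is also raised as an open problem in \cite{OKK,OB}. Our main result is
the following.

\begin{thm}\label{main}
Let $d\geq2$, $p\geq1$ and $\la>0$. Assume that $\mu\in\mathcal M$ satisfies, for some $K$,
\begin{equation}\label{growth}
\mu(B(x,r))\leq Kr^2\qquad\text{for all }x\in\R^d,\ r>0 .
\end{equation}
Then every minimizer $\sm$ of Problem \ref{wh} is a tree with finitely many edges. Each vertex
is an endpoint, or a triple junction with angles $2\pi/3$. Away from the set $Z$ of endpoints
the edges are $C^{1,1}$, up to the junctions, and their curvature at $y$ is at most
$C/d(y,Z)$. If $p>1$ the edges are $C^1$ up to the endpoints.
\end{thm}

Condition \eqref{growth} holds for all bounded densities, and also for measures with bounded
density on a smooth compact submanifold of dimension at least two. Much less is needed to
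exclude loops, that is, homeomorphic images of the circle.

\begin{thm}\label{loops}
Let $d\geq2$, $p\geq1$, $\la>0$ and $\mu\in\mathcal M$. If $\sm$ is a minimizer of Problem
\ref{wh} and $\mu(\sm)=0$, then $\sm$ contains no loop.
\end{thm}

This covers the case $d=2$, $p=1$ left open in \cite{Mac}, and indeed every $\mu\in\mathcal M$
to which the existence theorem of \cite{CDM} applies.

The proof of Theorem \ref{main} gives no explicit bound on the number of edges, and for $p=1$
it does not give a tangent at the endpoints. We do not expect \eqref{growth} to be optimal. The
hypothesis used in \cite{OB} for the average-distance problem suggests:

\begin{conj}
For $p>1$, Theorem \ref{main} remains true if \eqref{growth} is weakened to
$\mu(B(x,r))=o(r)$ as $r\to0$, for every $x$.
\end{conj}

Our approach has parallels with the proof by Lu and Slep\v{c}ev \cite{LS} that length-penalized
principal curves in the plane are injective. They control the turning of an arc by the mass
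transported to it, show that branches through a singular point are tangent, and reach a
contradiction because a small region cannot supply the mass required. Similar ingredients appear below.
The new difficulty is that the constant $\la$ in their curvature estimate becomes a function
$w\geq0$ on $\sm$, which we call the tension and which vanishes at endpoints. Moreover an
endpoint receives no mass, so endpoints cannot be counted as in Problem \ref{adp}. The heart of
the proof is that $w$ grows linearly away from each of its zeros. Indeed, by \eqref{growth} a
short piece of $\sm$ draws most of its mass from far away, and under small tension it would
profit from bending towards that mass. Linear growth forces all branches leaving a zero to be
tangent, and tangent branches can be merged.

Other earlier ideas enter as well. Competitors carrying excess mass come from \cite{CDM}, and
loops are opened as in \cite{BS,Mac}. The instability of self-consistent principal curves goes
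back to Duchamp and Stuetzle \cite{DS}. Obtaining length at second order cost and spending it
for a larger gain is a device of Delattre and Fischer \cite{DF}, also used in \cite{OKK}.

\medskip
The remaining sections are organized in the following way:
\begin{itemize}
\item Section \ref{prel} introduces the tension, the balance of forces and the basic competitor.
\item Section \ref{top} proves Theorem \ref{loops}, describes the zeros of the tension, and
proves Theorem \ref{main}.
\item Section \ref{curv} contains the regularity and curvature estimates on the set where the
tension is positive. They are used in Section \ref{top} after Theorem \ref{loops} has been
proved, and depend only on that theorem and on Section \ref{prel}.
\end{itemize}

\section{Preliminaries}\label{prel}

From now on $\sm$ is a minimizer of Problem \ref{wh} with $\mu(\sm)=0$. The latter is automatic
under \eqref{growth}. We write $L=\HH(\sm)$, $\nu=\nu_\sm$ and $W(\nu')=W_p^p(\mu,\nu')$.
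Positive constants $c,C$ may depend on $d,p,\mu$ and $\sm$.

Sets in $\A$ are arcwise connected, locally connected and rectifiable. They have a unit tangent
$\tau$ and density one at $\HH$-a.e.\ point, see \cite[Chapter 3]{Fal}. An \emph{arc from $y$}
is an injective curve $\gm:[0,T]\to\sm$, parameterized by arc length, with $\gm(0)=y$. If $\sm$
has no loops it is a dendrite, and the following holds for every compact connected
$\Gamma\subset\sm$ \cite[Chapter X]{Nad}. Each component of $\sm\setminus\Gamma$ is open in
$\sm$ and has exactly one boundary point, at which we say it is \emph{attached}. The retraction
onto $\Gamma$ which sends each component to that point is continuous.

Fix an optimal plan $\pi$, for the cost $|x-y|^p$, between $L\mu$ and $\HH|_\sm$. Note that
$x\neq y$ for $\pi$-a.e.\ $(x,y)$. As in \cite{LS} we say that $x$ \emph{talks to} $y$ if
$(x,y)\in\supp\pi$. By compactness some point talks to each $y\in\sm$. For $P\subset\sm$ we
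write $\int_P\dots d\pi$ for the integral over $\R^d\times P$. The force which $x$ exerts on $y$
is
\[ F=F(x,y):=p|x-y|^{p-2}(x-y),\qquad F(y,y):=0. \]
If $|z-y|\leq h$ then
\begin{equation}\label{taylor}
|x-z|^p\leq|x-y|^p-F(x,y)\cdot(z-y)+Ch^2(|x-y|+h)^{p-2}.
\end{equation}
Since the last term increases with $h$, it suffices to check this for $h=|z-y|$. If
$h\leq|x-y|/2$ it is Taylor's formula, and otherwise all terms are $O(h^p)$. We denote the
integrated remainder by
\[ R_P(h):=\int_Ph^2(|x-y|+h)^{p-2}\,d\pi,\qquad R_P(0):=0. \]

The first lemma is a part of the relaxation theorem of \cite{CDM}.

\begin{lem}\label{excess}
Let $\sm'$ be compact and connected, and let $\eta\geq\HH|_{\sm'}$ be a measure on $\sm'$ of
total mass $L$. Then every plan between $L\mu$ and $\eta$ costs at least as much as $\pi$.
\end{lem}

\begin{proof}
Approximate $\eta-\HH|_{\sm'}$ weakly by finite sums of atoms on $\sm'$ with the same total
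mass. Replace an atom of mass $m$ by $k$ segments of length $m/k$ issuing from it, with $k$
large. The directions can be chosen so that all overlaps are $\HH$-null. This gives uniformly
bounded sets in $\A$ of length $L$ whose length measures converge weakly to $\eta$. The claim
follows by comparing them with $\sm$.
\end{proof}

We recall Kantorovich duality \cite[Chapter 1]{San}. For a probability measure $\nu'$ on $\sm$
there are functions $\vph$ on $\sm$ and $\psi$ on $\supp\mu$, with Lipschitz constants bounded
independently of $\nu'$, such that $\vph(y)+\psi(x)\leq|x-y|^p$ and
$W(\nu')=\int\vph\,d\nu'+\int\psi\,d\mu$. The inequality is an equality on the support of every
optimal plan. We call $\vph$ a potential for $\nu'$. Below $\|\cdot\|$ is the total variation
norm.

\begin{lem}\label{pot}
The potential $\vph$ for $\nu$ is unique up to a constant. For probability measures $\nu'$ on
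$\sm$,
\[ W(\nu')\leq W(\nu)+\int\vph\,d(\nu'-\nu)+o(\|\nu'-\nu\|). \]
\end{lem}

\begin{proof}
Let $\gm$ be an arc. For a.e.\ $s$ both $\gm$ and $\vph\circ\gm$ are differentiable at $s$, and
some $x\neq\gm(s)$ talks to $\gm(s)$. The function $|x-\gm(\cdot)|^p-\vph(\gm(\cdot))$ is then
minimal at $s$, so $(\vph\circ\gm)'(s)=-F(x,\gm(s))\cdot\gm'(s)$. The right-hand side does not
depend on $\vph$, and uniqueness follows from arcwise connectedness.

Let $\tilde\vph$ be a potential for $\nu'$ which agrees with $\vph$ at a fixed point. Duality
gives $W(\nu')-W(\nu)\leq\int\tilde\vph\,d(\nu'-\nu)$. As $\nu'\to\nu$, every uniform limit of
the equi-Lipschitz functions $\tilde\vph$ is a potential for $\nu$. Hence $\tilde\vph\to\vph$
uniformly.
\end{proof}

We define the \emph{tension} and its zero set by
\[ w:=\vph-\int\vph\,d\nu+\la L,\qquad Z:=\{y\in\sm:\ w(y)=0\}. \]
Under \eqref{growth}, $Z$ will turn out to be the set of endpoints. The function $w$ is
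Lipschitz and
\begin{equation}\label{dual}
w(z)-w(y)\leq|x-z|^p-|x-y|^p\qquad\text{if $x$ talks to $y$ and }z\in\sm.
\end{equation}
The next lemma shows that $w(y)/L$ is the price of length near $y$.

\begin{lem}\label{local}
Let $y\in\sm$ and $r_k,\ell_k\to0$. Suppose that $\sm_k\in\A$ coincides with $\sm$ outside
$B(y,r_k)$ and that $\HH(\sm_k\triangle\sm)\leq\ell_k$. Then
\[ w(y)\big(\HH(\sm_k)-L\big)\geq-o(\ell_k). \]
In particular $w\geq0$.
\end{lem}

\begin{proof}
Let $\nu_k$ be obtained from $\nu_{\sm_k}$ by moving the mass of $\sm_k\setminus\sm$ to $y$.
Then $W(\nu_{\sm_k})\leq W(\nu_k)+Cr_k\ell_k$, $\|\nu_k-\nu\|\leq C\ell_k$, and
\[ \int\vph\,d(\nu_k-\nu)=\Big(\vph(y)-\int\vph\,d\nu\Big)\frac{\HH(\sm_k)-L}{L}+o(\ell_k). \]
The inequality now follows from Lemma \ref{pot} and $E(\sm_k)\geq E(\sm)$. Adding a short
segment at $y$ shows that $w(y)\geq0$.
\end{proof}

A point $y\in\sm\setminus Z$ is \emph{regular} if near $y$ the set $\sm$ is a $C^1$ arc with
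$y$ in its interior. A \emph{piece} is a compact set $P\subset\sm$ of positive length whose
boundary $\partial P$, relative to $\sm$, consists of finitely many points, each of them
regular or in $Z$. Near a regular point $b\in\partial P$ the piece is either one half of the
arc or just $\{b\}$. In the first case let $n(b)$ be the unit tangent pointing out of $P$, and
in the second let $n(b)=0$.

\begin{lem}\label{balance}
For every piece $P$, including $P=\sm$, and every Lipschitz $\xi:\sm\to\R^d$,
\begin{equation}\label{bal}
\int_PF\cdot\xi(y)\,d\pi=\int_Pw\,\tau\cdot\partial_\tau\xi\,d\HH
-\sum_{b\in\partial P\setminus Z}w(b)\,n(b)\cdot\xi(b).
\end{equation}
\end{lem}

\begin{proof}
Consider first $P=\sm$. Let $g=\tau\cdot\partial_\tau\xi$, $\Phi_\vep=\mathrm{id}+\vep\xi$ and
$\sm_\vep=\Phi_\vep(\sm)$. By the area formula $\HH(\sm_\vep)=L+\vep\int_\sm g\,d\HH+O(\vep^2)$
and $\nu_{\sm_\vep}=(\Phi_\vep)_\sharp\nu_\vep$, where $\nu_\vep$ has density
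$1+\vep(g-\int g\,d\nu)+O(\vep^2)$ with respect to $\nu$. Put $\delta=|\vep|^{1/2}$. For small
$\vep$ the measure $\nu+(\nu_\vep-\nu)/\delta$ is a probability measure on $\sm$. Let
$\pi_\vep$ be an optimal plan from $\mu$ to it. Then $(1-\delta)\pi/L+\delta\pi_\vep$ is a plan
from $\mu$ to $\nu_\vep$, and by Lemma \ref{pot} its cost is at most
\[ W(\nu)+\vep\int(w-\la L)g\,d\nu+o(\vep). \]
Applying $\Phi_\vep$ in the second variable changes the cost by
$-\frac\vep L\int F\cdot\xi\,d\pi+o(\vep)$. Here we use dominated convergence, and the fact
that $\delta\pi_\vep$ contributes $O(\delta\vep)$. Hence
\[ 0\leq E(\sm_\vep)-E(\sm)\leq\frac\vep L\Big(\int_\sm wg\,d\HH-\int F\cdot\xi\,d\pi\Big)+o(\vep) \]
for both signs of $\vep$, which proves \eqref{bal} for $P=\sm$.

For a general piece apply this to $\chi_\vep\xi$, where
$\chi_\vep=\min\{1,(d(\cdot,\partial P)/\vep-1)_+\}$ on $P$ and $\chi_\vep=0$ on
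$\sm\setminus P$. The function $\chi_\vep$ is Lipschitz, since its support is at positive
distance from $\sm\setminus P$. It remains to find the limit of
$\int w\,(\partial_\tau\chi_\vep)\,\tau\cdot\xi\,d\HH$ as $\vep\to0$. A regular point
$b\in\partial P$ contributes $-w(b)n(b)\cdot\xi(b)$. If $b\in Z$ then $w\leq C\vep$ in
$B(b,2\vep)$, so its contribution is at most $C\HH(\sm\cap B(b,2\vep))\to0$.
\end{proof}

Given a piece $P$ we use the notation
\[ \ell=\HH(P),\qquad M=\max_Pw,\qquad\sigma=\frac1\ell\int_P|F|\,d\pi. \]
When $M$ is small the forces on $P$ nearly cancel. The mass talking to $P$ can then be
rearranged cheaply, and sorting it along a segment produces a gain.

\begin{lem}\label{replace}
Let $P$ be a piece with at most $N$ boundary points, $N\geq1$, and $\diam P\leq2\ell$. Let
$\beta:[0,\ell]\to\R^d$ be a $1$-Lipschitz curve which meets $P$ and satisfies $\beta'=v$ on
$[0,\ell/2]$, where $|v|=1$. Then the mass which $\pi$ sends to $P$ can be sent instead to
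$\beta_\sharp(ds)$, changing the cost by at most
\[ -\frac\ell{32}\int_P|F\cdot v|\,d\pi+C\big(NM\ell+R_P(\ell)\big). \]
\end{lem}

\begin{proof}
Let $z\in P$ lie on $\beta$. Using \eqref{bal} with constant $\xi$ and with $\xi=y-z$ we get
\begin{equation}\label{small}
\Big|\int_PF\,d\pi\Big|\leq NM,\qquad\Big|\int_PF\cdot(y-z)\,d\pi\Big|\leq3NM\ell.
\end{equation}
Let $f=\frac12(\operatorname{sign}(F\cdot v)-m)$, where $m\in[-1,1]$ is such that
$\int_Pf\,d\pi=0$. Let $g=-1$ on $[0,\ell/4]$, $g=1$ on $(\ell/4,\ell/2]$ and $g=0$ on
$(\ell/2,\ell]$. The measure
\[ \ell^{-1}\big(1+f(x,y)g(s)\big)\,d\pi(x,y)\,ds\qquad\text{on }(\R^d\times P)\times[0,\ell] \]
is nonnegative, and its marginals are $\pi|_{\R^d\times P}$ and $ds$. We use it to send $x$ to
$\beta(s)$. Since $|\beta(s)-y|\leq3\ell$, by \eqref{taylor} the change in cost is at most
\[ -\frac1\ell\int_0^\ell\!\int_PF\cdot(\beta(s)-y)\,(1+fg)\,d\pi\,ds+CR_P(\ell). \]
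The part without $fg$ is $O(NM\ell)$ by \eqref{small}. Since $\int g\,ds=0$ and
$\int g\beta\,ds=\ell^2v/16$, the part with $fg$ equals
$-\frac\ell{32}\int_P(|F\cdot v|-mF\cdot v)\,d\pi$. One more use of \eqref{small} gives the
claim.
\end{proof}

Note that $\beta_\sharp(ds)$ dominates the length measure of the image of $\beta$. Thus Lemma
\ref{excess} applies whenever the replacement leaves a connected set.

\section{Loops and endpoints}\label{top}

In this section we prove the two theorems. We begin with loops, since the rest of the argument
uses the tree structure.

\begin{proof}[Proof of Theorem \ref{loops}]
Suppose that $\Gamma\subset\sm$ is a loop. At $\HH$-a.e.\ $y_0\in\Gamma$ we have, as $r\to0$
and with $P_r=\sm\cap\overline B(y_0,r)$,
\begin{equation}\label{generic}
\HH(P_r)=2r+o(r),\qquad\mu(B(y_0,r))=o(r),\qquad\liminf_{r\to0}\frac1r\int_{P_r}|F|\,d\pi>0.
\end{equation}
The second property follows from $\mu(\sm)=0$ and the density theorem
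\cite[Theorem 2.56]{AFP}. The third follows by Lebesgue differentiation, since $|F|>0$
$\pi$-a.e.

Fix such a point. Every small sphere around $y_0$ meets $\Gamma$ at least twice. By the coarea
inequality and \eqref{generic} there is a sequence of radii $r\to0$ for which
$\sm\cap\partial B(y_0,r)$ consists of exactly two points $a,b$. They divide $\Gamma$ into an
arc inside the ball and an arc outside. Every point of $\sm$ can be joined to $a$ or $b$
without crossing the sphere, so both $P_r$ and $\sm_r:=\sm\setminus B(y_0,r)$ are connected.
Lemma \ref{local} applied to $\sm_r$ gives $w(y_0)=0$. By continuity $w=0$ on $\Gamma$.

In particular $P_r$ is a piece. Each of its points is joined to $\Gamma$ by an arc of length at
most $\HH(P_r\setminus\Gamma)=o(r)$, so $M=o(\ell)$. For every $k\geq1$, splitting according to
whether $|x-y|\leq k\ell$,
\[ \frac{R_{P_r}(\ell)}{\ell^2}\leq C\int_{P_r}\frac{d\pi}{|x-y|+\ell}
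\leq C\,\frac{\mu(B(y_0,(k+2)\ell))}{\ell}+\frac Ck . \]
Hence $R_{P_r}(\ell)=o(\ell^2)$. Choose a coordinate direction $v$ with
$\int_{P_r}|F\cdot v|\,d\pi\geq\sigma\ell/d$, and replace $P_r$ by the segment $[a,a+\ell v]$.
The new set is connected. By Lemma \ref{replace} the cost changes by at most
$-\sigma\ell^2/(32d)+o(\ell^2)$, which is negative for small $r$ by \eqref{generic}. This
contradicts Lemma \ref{excess}.
\end{proof}

For the rest of the section we assume \eqref{growth}. It is used through the following
estimates, which say that little mass is available close to $\sm$.

\begin{lem}\label{mass}
Let $P$ be a piece with $\diam P\leq2\ell$. Then
\begin{gather}
\pi(\{y\in P,\ |x-y|\leq r\})\leq C(r+\ell)^2\quad\text{for }r\geq0,\label{near}\\
R_P(h)\leq Ch^2\sqrt\ell\quad\text{for }\ell\leq h\leq1.\label{RP}
\end{gather}
For $0<h\leq1/2$ we have $R_\sm(h)\leq Ch^2$ if $p>1$, and $R_\sm(h)\leq Ch^2\log(1/h)$ if
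$p=1$.
\end{lem}

\begin{proof}
The points $x$ in \eqref{near} lie in a ball of radius $r+2\ell$, so \eqref{growth} applies.
Consequently
\[ \frac{R_P(h)}{h^2}\leq C\int_P\frac{d\pi}{|x-y|+\ell}
\leq C\int_0^\infty\min\{Cu^2,\ell\}\frac{du}{u^2}\leq C\sqrt\ell. \]
For $r\leq1$ the set $\sm$ is covered by $C/r$ balls of radius $r$. Hence
$\pi(\{|x-y|\leq r\})\leq Cr$, and integration gives the bounds on $R_\sm$.
\end{proof}

By Proposition \ref{reg} below, every point of $\sm\setminus Z$ is regular or is a triple
junction with angles $2\pi/3$. Such junctions are isolated, so there are at most countably
many.

Let $\gm:[0,T]\to\sm$ be an arc from a point of $Z$. We call $t\in[0,T)$ \emph{admissible} if
$\gm(t)$ is regular or belongs to $Z$. This excludes countably many values. For admissible
$s<t$ let $P(s,t)$ be the union of $\gm([s,t])$ and of the components of
$\sm\setminus\gm([0,T])$ attached to $\gm((s,t))$. It is a connected piece whose boundary is
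contained in $\{\gm(s),\gm(t)\}$, and $\HH(P(0,t))\to0$ as $t\to0$.

\begin{lem}\label{bend}
Let $P=P(s,t)$, $a=\gm(s)$ and $b=\gm(t)$. Given $0<\alpha\leq\pi/3$, let
$h=(|b-a|-\ell\cos\alpha)_+$. Then $h\leq\ell\sin^2\alpha$ and
\begin{equation}\label{bending}
\sigma\sin\alpha\leq C\Big(\frac M\ell+\frac{R_P(\ell)+R_\sm(h)}{\ell^2}\Big).
\end{equation}
\end{lem}

\begin{proof}
The bound on $h$ follows from $|b-a|\leq\ell$. Complete $u=(b-a)/|b-a|$ to an orthonormal basis
$u,u_1,\dots,u_{d-1}$, and let $v_j^\pm=u\cos\alpha\pm u_j\sin\alpha$. For every vector $F$,
\[ \sum_j\big(|F\cdot v_j^+|+|F\cdot v_j^-|\big)
=2\sum_j\max\{|F\cdot u|\cos\alpha,\,|F\cdot u_j|\sin\alpha\}\geq\frac{|F|\sin\alpha}{\sqrt d}. \]
So one of these directions, $v$, satisfies $\int_P|F\cdot v|\,d\pi\geq c\,\sigma\ell\sin\alpha$.

We have $b-hu=a+\kappa u$ with $0\leq\kappa\leq\ell\cos\alpha$, so this point is within
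distance $\ell/2$ of $a+\ell v/2$. Hence there is a $1$-Lipschitz curve
$\beta:[0,\ell]\to\R^d$ from $a$ to $b-hu$ with $\beta'=v$ on $[0,\ell/2]$.

Let $A$ and $B$ be the preimages of $\gm([0,s])$ and $\gm([t,T])$ under the retraction onto
$\gm([0,T])$. They are disjoint, compact and connected, and they meet $P$ only at $a$ and $b$
respectively. Keep $A$, replace $P$ by $\beta$ as in Lemma \ref{replace}, and translate $B$ by
$-hu$, leaving the mass which talks to $B$ assigned to it. The new set is connected. By
\eqref{bal}, $|\int_BF\,d\pi|\leq w(b)\leq M$, so by \eqref{taylor} the translation costs at
most $hM+CR_\sm(h)$. By Lemma \ref{excess} the total change in cost is nonnegative, which gives
\eqref{bending}.
\end{proof}

We can now describe $\sm$ near a zero of the tension.

\begin{prop}\label{zero}
Let $y_0\in Z$. There are $\theta>0$ and unit vectors $e_t$, defined for small $t>0$, such that
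for every arc $\gm$ from $y_0$ and every $\kappa\in(0,1)$, as $t\to0$,
\begin{equation}\label{tangent}
\frac{w(\gm(t))}{t}\to\theta\qquad\text{and}\qquad
\sup\big\{|\gm'(s)-e_t|:\ s\in[\kappa t,t]\text{ admissible}\big\}\to0.
\end{equation}
If $p>1$ then $e_t$ does not depend on $t$.
\end{prop}

In the proof we take $y_0=0$. For admissible $t>0$, \eqref{bal} gives
\begin{equation}\label{force}
-\int_{P(0,t)}F\,d\pi=w(\gm(t))\,\gm'(t),
\end{equation}
where the right-hand side is read as zero if $\gm(t)\in Z$.

\begin{proof}[Proof for $p>1$]
Here $F$ is continuous. Let $X$ be the compact set of points which talk to $0$. Let $F_0$ be
the element of least norm in the convex hull of $\{F(x,0):x\in X\}$, and let $\theta=|F_0|$.
Taking a convex combination of the inequalities \eqref{dual} with $y=0$ we obtain
\begin{equation}\label{upper}
w(z)\leq-F_0\cdot z+o(|z|)\qquad\text{for }z\in\sm,\ z\to0.
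\end{equation}

\emph{Step 1. We show that $\theta>0$.}
For a short piece $P(s,t)$ define $D>0$ by $\sigma=pD^{p-1}$. Thus $D$ is a mean of the
distances $|x-y|$ over the piece. By Lemma \ref{mass}, $R_\sm(h)/\ell^2\leq C\sin^4\alpha$ in
\eqref{bending}. Since $\sigma$ is bounded we may take $\sin\alpha=c\,\sigma^{1/3}$, with $c$
so small that this term is absorbed by the left-hand side. We get
\begin{equation}\label{D}
D^{4(p-1)/3}\leq C\Big(\frac M\ell+\frac{R_P(\ell)}{\ell^2}\Big).
\end{equation}
From the definition of $R_P$, and Jensen's inequality if $p>2$, we also have
\begin{equation}\label{Rfine}
\frac{R_P(\ell)}{\ell^2}\leq
\begin{cases}\ell^{p-1}&\text{if }p\leq2,\\ C\ell(\ell+D)^{p-2}&\text{if }p>2.\end{cases}
\end{equation}

Assume that $\theta=0$, and consider $P=P(0,t)$ for small admissible $t$. By \eqref{upper},
$M=o(\ell)$. If $0\notin X$ then $D$ is bounded from below as $t\to0$, because $\supp\pi$ is
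closed. This contradicts \eqref{D} and \eqref{Rfine}.

So $0$ talks to itself, and \eqref{dual} gives $w(z)\leq|z|^p$. Hence $M\leq\ell^p$. By
\eqref{near} there is $c_0>0$ such that for small $t$ the pairs with $y\in P$ and
$|x-y|\leq c_0\sqrt\ell$ have $\pi$-measure at most $\ell/100$. We call these pairs
\emph{close}. In particular $D\geq c\sqrt\ell$. If $p\leq2$ then \eqref{D} yields
$\ell^{2(p-1)/3}\leq C\ell^{p-1}$, which is false for small $\ell$.

Let $p>2$. If $|\gm(t)|\leq\ell/2$ then \eqref{bending} holds with $\alpha=\pi/3$ and $h=0$. It
gives $D^{p-1}\leq C\ell D^{p-2}$, contrary to $D\geq c\sqrt\ell$. Hence $t>\ell/2$. Let
$k=\lceil\ell^{(2-p)/4}\rceil$, and choose admissible $0=t_0<\dots<t_k=t$ with
$t_j-t_{j-1}\geq\ell/(4k)$. Fewer than $k/2$ of the pieces $P(t_{j-1},t_j)$ are longer than
$2\ell/k$, and fewer than $k/4$ of them carry close pairs of measure more than $\ell/(25k)$.
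Take a piece with neither property. Its length $\ell_1$ is comparable to $\ell^{(p+2)/4}$, and
its mean distance $D_1$ satisfies $D_1\geq c\sqrt\ell\geq\ell_1$. For this piece \eqref{D} and
\eqref{Rfine} give
\[ 1\leq C\big(\ell^p\ell_1^{-1}D_1^{-4(p-1)/3}+\ell_1D_1^{-(p+2)/3}\big)\leq C\ell^{(p+2)/12}, \]
which is again false for small $\ell$.

\emph{Step 2.}
Let $e=-F_0/\theta$. Since $F_0$ has least norm, $-F(x,0)\cdot e\geq\theta$ for $x\in X$. By
compactness of $\supp\pi$, it follows that $-F(x,y)\cdot e\geq\theta-o(1)$ when $x$ talks to
$y$ and $y\to0$. The piece $P(0,t)$ has length at least $t$, so \eqref{force} and \eqref{upper}
give, for admissible $t\to0$,
\[ (\theta-o(1))\,t\leq w(\gm(t))\,\gm'(t)\cdot e\leq w(\gm(t))\leq(\theta+o(1))\,t. \]
As $w$ is continuous, this proves \eqref{tangent} with $e_t=e$.
\end{proof}

For $p=1$ the force is discontinuous on the diagonal. We replace the compactness argument by a
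comparison between different scales.

\begin{proof}[Proof for $p=1$]
Now $\sigma=1$ for every piece, and $w$ is $1$-Lipschitz by \eqref{dual}.

\emph{Step 1. For all small $\rho$,}
\begin{equation}\label{lower}
\max\{w(z):\ z\in\sm,\ |z|\leq\rho\}\geq\rho^{1.01}.
\end{equation}
Let $\vep=1/300$, $\ell(r)=\HH(\sm\cap\overline B(0,r))$ and
$N(r)=\#(\sm\cap\partial B(0,r))$. For small $r$ we have $r\leq\ell(r)\leq L$, and
$N\leq\ell'$ a.e.\ by the coarea inequality. Therefore
\[ \int_{\rho^{1+\vep}}^\rho\frac{rN(r)}{\ell(r)}\,\frac{dr}r\leq\log\frac L{\rho^{1+\vep}}
\leq\frac2\vep\int_{\rho^{1+\vep}}^\rho\frac{dr}r. \]
So we can choose $r\in[\rho^{1+\vep},\rho]$ such that $N=N(r)$ satisfies $rN\leq C\ell(r)$, and
such that $\partial B(0,r)$ contains no triple junction of $\sm\setminus Z$. Then
$P=\sm\cap\overline B(0,r)$ is a piece.

Any $N$ points of $\overline B(0,r)$ lie on a curve of length at most $CrN^{1-1/d}$, as one
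sees by visiting in turn the cubes of a grid of side $rN^{-1/d}$. (Short connections of this
kind are used for Ahlfors regularity in \cite{PS}.) If $N$ exceeds a suitable constant $N_0$,
this length is at most $\ell(r)/2$. In that case replace $P$ by a curve $\beta$ whose second
half visits all points of $\sm\cap\partial B(0,r)$, and whose first half is a segment in a
direction $v$ with $\int_P|F\cdot v|\,d\pi\geq\ell/d$. The new set is connected. Lemmas
\ref{excess} and \ref{replace} and \eqref{RP} give $\ell^2\leq C(NM\ell+\ell^{5/2})$. Since
$\ell\to0$ as $\rho\to0$, we obtain $M\geq c\ell/N\geq cr$, and \eqref{lower} follows.

Suppose now that $N\leq N_0$, and let $\gm$ be a fixed arc from $0$. At most $N_0$ of the
components attached to $\gm((0,r/2))$ leave $B(0,r)$. Hence there is a piece
$P(s,t)\subset B(0,r)$ with $\ell\geq t-s\geq cr$. Apply Lemma \ref{bend} to it with
$\sin\alpha=\ell^\vep$. By Lemma \ref{mass},
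\[ \ell^\vep\leq C\big(M/\ell+\ell^{1/2}+\ell^{4\vep}\log(1/\ell)\big). \]
Thus $M\geq c\ell^{1+\vep}\geq c\rho^{(1+\vep)^2}$, and \eqref{lower} follows again.

\emph{Step 2.}
Let $\gm$ be any arc from $0$, let $t$ be small and admissible, and let $\ell=\HH(P(0,t))$. On
$P(0,t)$ both $w(y)$ and $|y|$ are at most $\ell$. We combine \eqref{dual} with \eqref{taylor},
integrate over $P(0,t)$, and use \eqref{force} and \eqref{RP}. The result is that for
$\ell\leq\rho\leq1/2$ and $z\in\sm$ with $|z|\leq\rho$,
\begin{equation}\label{scales}
w(z)\leq\frac{w(\gm(t))}\ell\,\gm'(t)\cdot z+C\Big(\ell+\frac{\rho^2}{\sqrt\ell}\Big).
\end{equation}
Take $\rho=\ell^{3/4}$ and the point $z$ given by \eqref{lower}. Then
$w(\gm(t))/\ell\geq\ell^{0.0075}-C\ell^{0.25}\geq\ell^{0.01}$. Since
$w(\gm(t))\leq t\leq\ell$, we conclude that for small admissible $t$
\begin{equation}\label{rough}
w(\gm(t))\geq t^{1.01},\qquad t\leq\ell\leq t^{0.99}.
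\end{equation}

\emph{Step 3.}
Let $\tilde\gm$ be a second arc from $0$, possibly equal to $\gm$. Put $q(t)=w(\gm(t))/t$ and
$\tilde q(t)=w(\tilde\gm(t))/t$. For $t^{4/5}\leq\rho\leq t^{3/5}$, \eqref{scales} with
$z=\tilde\gm(\rho)$ and \eqref{rough} give
\begin{equation}\label{compare}
\tilde q(\rho)\leq\frac t\ell\,q(t)\,\gm'(t)\cdot\frac{\tilde\gm(\rho)}\rho+Ct^{1/10}
\leq q(t)+Ct^{1/10}.
\end{equation}
By continuity the inequality between the outer terms, and the bound $q(t)\geq t^{0.01}$, hold
for all small $t$.

Let first $\tilde\gm=\gm$. The intervals $[(5/4)^k,(5/3)^k]$, $k\geq1$, cover $[5/4,\infty)$.
So every $t\leq\rho^{5/4}$ is the last term of a sequence $\rho=t_0>t_1>\dots>t_k=t$ with
$t_{j+1}^{4/5}\leq t_j\leq t_{j+1}^{3/5}$. Summing \eqref{compare} along it gives
$q(\rho)\leq q(t)+C\rho^{1/8}$. Hence for all small $\rho$
\[ \liminf_{t\to0}q(t)\geq q(\rho)-C\rho^{1/8}\geq\rho^{0.01}-C\rho^{1/8}>0. \]
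It follows that $q(t)$ has a limit $\theta>0$. By \eqref{compare} the limit is the same for all
arcs from $0$.

Finally fix $\tilde\gm$, and let $e_t$ be the direction of $\tilde\gm(t^{7/10})$. For small $t$
and admissible $s\in[\kappa t,t]$ we may use \eqref{compare} with $s$ in place of $t$ and
$\rho=t^{7/10}$. Both $q(s)$ and $\tilde q(\rho)$ tend to $\theta$, while $s/\ell\leq1$ and
$|\tilde\gm(\rho)|\leq\rho$. Thus $\gm'(s)\cdot e_t\to1$, uniformly in $s$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $y_0\in Z$. We may assume that $y_0=0$. Our aim is to show that near $0$ the set $\sm$ is a
single arc ending at $0$.

Let $\gm$ be an arc from $0$. By Proposition \ref{zero}, $w(\gm(t))>0$ for small $t>0$. At a
triple junction $\gm'$ turns by $\pi/3$, and for small $t$ this is excluded by \eqref{tangent}.
Hence $\gm(t)$ is regular for all small $t>0$, and nothing is attached at these points.

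Suppose that $\sm\setminus\{0\}$ is not connected. Let $\gm$ and $\tilde\gm$ be arcs from $0$
into different components. By \eqref{tangent} both $\gm(t)$ and $\tilde\gm(t)$ equal
$te_t+o(t)$, so the segment $J$ joining them has length $h=o(t)$. Remove $\gm((0,t))$ from
$\sm$ and add $J$. The new set is compact and connected. Of the mass which talks to
$P=\gm([0,t])$, spread the fraction $h/t$ uniformly over $J$ and send the rest to $0$. Lemma
\ref{excess}, \eqref{taylor} and \eqref{RP} give
\[ 0\leq\int_P\big(|x|^p-|x-y|^p\big)\,d\pi+Cht\leq\int_PF\cdot y\,d\pi+o(t^2). \]
On the other hand \eqref{bal} with $\xi=y$ and \eqref{tangent} give
\[ \int_PF\cdot y\,d\pi=\int_0^tw(\gm(s))\,ds-w(\gm(t))\,\gm'(t)\cdot\gm(t)
=-\frac\theta2\,t^2+o(t^2). \]
This is a contradiction for small $t$.

So $\sm\setminus\{0\}$ is connected, and nothing is attached to $\gm$ at $0$ either. By
continuity of the retraction, $\sm$ coincides with $\gm$ near $0$.

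Together with Proposition \ref{reg}, this shows that every point of $\sm$ is an endpoint, a
regular point or a triple junction, and that all other points near it are regular. The
endpoints are exactly the points of $Z$. By compactness $\sm$ is a finite graph, and by Theorem
\ref{loops} it is a tree. By \eqref{tangent} we have $w(y)\geq c\,d(y,Z)$ on $\sm$, so the
curvature bound follows from \eqref{curvature}. For $p>1$, Proposition \ref{zero} shows that
the tangent has a limit at each endpoint.
\end{proof}

\section{Curvature and junctions}\label{curv}

It remains to describe $\sm$ where the tension is positive. Here we assume only that
$\mu(\sm)=0$. Let $\bar F(y)$ be the conditional mean of $F$ given $y$, so that
$\int_PF\,d\pi=\int_P\bar F\,d\HH$ for Borel sets $P\subset\sm$. This bounded vector field is
the analogue of the barycentre field used in \cite{OKK,OB}.

\begin{prop}\label{reg}
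Let $y\in\sm\setminus Z$. A neighborhood of $y$ in $\sm$ is the union of two or three $C^{1,1}$
arcs from $y$, which meet only at $y$ and whose initial directions sum to zero. Thus $y$ is
regular, or is a triple junction with angles $2\pi/3$. Along each of the arcs, a.e.,
\begin{equation}\label{curvature}
\big(w(\gm)\,\gm'\big)'=-\bar F(\gm)\qquad\text{and}\qquad w(\gm)\,|\gm''|\leq|\bar F(\gm)|.
\end{equation}
\end{prop}

In particular $\int_Iw(\gm)|\gm''|\,ds\leq p\int_{\gm(I)}|x-y|^{p-1}d\pi$ for every interval
$I$. This is the counterpart for Problem \ref{wh} of the localized curvature estimate of
\cite{LS13,LS}.

\begin{proof}
By Theorem \ref{loops}, $\sm$ is a dendrite. There is $\vep>0$ such that for
$z\in\sm\cap B(y,\vep)$ every component of $\sm\setminus\{z\}$ has length at least $\vep$.
Otherwise we could remove components which shrink to $y$, and Lemma \ref{local} would give
$w(y)=0$.

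In particular $\sm\setminus\{y\}$ has finitely many components. Choose arcs $\gm_1,\dots,\gm_k$
from $y$, one into each of them, and let $\Gamma$ be their union. A component of
$\sm\setminus\Gamma$ attached at $z$ is also a component of $\sm\setminus\{z\}$. So none is
attached at $y$, and only finitely many are attached in $B(y,\vep)$. After shortening the arcs
we may therefore assume that $w>0$ on them, and that their union, without the far ends, is open
in $\sm$.

Let $\gm:[0,T]\to\sm$ be one of the arcs. Replace $\gm((s,t))$ by its chord and let $s<t$ tend
to a common limit. Lemma \ref{local} shows that $|\gm(t)-\gm(s)|/(t-s)\to1$. By compactness
$\gm^{-1}$ is Lipschitz. Hence for $\zeta\in C^1_c((0,T);\R^d)$ the field $\zeta\circ\gm^{-1}$,
extended by zero, is Lipschitz on $\sm$. Using it in \eqref{bal} with $P=\sm$ gives the first
equation in \eqref{curvature} in the sense of distributions. So $w(\gm)\gm'$ is Lipschitz.
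Since $w(\gm)$ is Lipschitz and positive, $\gm\in C^{1,1}([0,T])$. The component of the
equation orthogonal to $\gm'$ gives the inequality in \eqref{curvature}.

Now use \eqref{bal} with $P=\sm$ and a smooth $\xi$ supported near $y$, and integrate by parts
on each arc. We obtain $w(y)\sum_i\gm_i'(0)=0$, and in particular $k\geq2$. If $\gm_i'(0)$ and
$\gm_j'(0)$, $i\neq j$, formed an angle less than $2\pi/3$, we could replace the first portions
of length $r$ of the two arcs by the shortest network joining $y$, $\gm_i(r)$ and $\gm_j(r)$.
For small $r$ this saves a fixed multiple of $r$, contrary to Lemma \ref{local}. Therefore
\[ 0=\Big|\sum_i\gm_i'(0)\Big|^2\leq k-\frac{k(k-1)}2, \]
and $k\leq3$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AFP} L.~Ambrosio, N.~Fusco and D.~Pallara, \emph{Functions of bounded variation and
free discontinuity problems}, Oxford University Press, 2000.

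\bibitem{BOS} G.~Buttazzo, E.~Oudet and E.~Stepanov, \emph{Optimal transportation problems with
free Dirichlet regions}, Progr. Nonlinear Differential Equations Appl. 51, Birkh\"auser, 2002,
41--65.

\bibitem{BS} G.~Buttazzo and E.~Stepanov, \emph{Optimal transportation networks as free
Dirichlet regions for the Monge--Kantorovich problem}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5)
2 (2003).

\bibitem{CDM} A.~Chambolle, V.~Duval and J.~M.~Machado, \emph{One-dimensional approximation of
measures in Wasserstein distance}, arXiv:2304.14781.

\bibitem{DF} S.~Delattre and A.~Fischer, \emph{On principal curves with a length constraint},
Ann. Inst. Henri Poincar\'e Probab. Stat. 56 (2020); arXiv:1707.01326.

\bibitem{DS} T.~Duchamp and W.~Stuetzle, \emph{Extremal properties of principal curves in the
plane}, Ann. Statist. 24 (1996).

\bibitem{Fal} K.~J.~Falconer, \emph{The geometry of fractal sets}, Cambridge University Press,
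1985.

\bibitem{LS13} X.~Y.~Lu and D.~Slep\v{c}ev, \emph{Properties of minimizers of average-distance
problem via discrete approximation of measures}, SIAM J. Math. Anal. 45 (2013).

\bibitem{LS} X.~Y.~Lu and D.~Slep\v{c}ev, \emph{Average-distance problem for parameterized
curves}, ESAIM Control Optim. Calc. Var. 22 (2016); arXiv:1411.2673.

\bibitem{Mac} J.~M.~Machado, \emph{Absence of loops for the Wasserstein-$\mathcal H^1$ problem:
the concentration/blow-up argument}, arXiv:2505.09232.

\bibitem{Nad} S.~B.~Nadler, Jr., \emph{Continuum theory: an introduction}, Marcel Dekker, 1992.

\bibitem{OB} L.~D.~O'Brien, \emph{On the structure of optimal free Dirichlet regions in mass
transportation problems}, arXiv:2606.30826.

\bibitem{OKK} L.~O'Brien, F.~Kobayashi and Y.-H.~Kim, \emph{Structure of average distance
minimizers in general dimensions}, arXiv:2503.23256.

\bibitem{PS} E.~Paolini and E.~Stepanov, \emph{Qualitative properties of maximum distance
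minimizers and average distance minimizers in $\R^n$}, J. Math. Sci. (N.Y.) 122 (2004).

\bibitem{San} F.~Santambrogio, \emph{Optimal transport for applied mathematicians},
Birkh\"auser, 2015.

\end{thebibliography}

\end{document}
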